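\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\nn}{\mathbf n}
\newcommand{\Om}{\Omega_\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\Bo}{B^{\mathrm o}}
\newcommand{\Bi}{B^{\mathrm i}}
\title{Strict Monotonicity of the Fundamental Tone of Clamped\\ Eccentric Shells in Every Dimension and Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Remove from the unit ball of $\RR^d$ a smaller ball of fixed radius whose center lies at distance $\varepsilon$ from the outer center. For all $d\ge2$ and $m\ge1$, we prove that the first Dirichlet eigenvalue of $(-\Delta)^m$ on the resulting shell is a strictly decreasing function of $\varepsilon$, and that it is simple when $\varepsilon>0$. For $m=2$ this solves the problem of placing a circular hole in a clamped circular plate. The reflection argument known for membranes is unavailable there, since the first eigenfunction can change sign. We show instead that the Green operator is positive on bispherical harmonic coefficients. A comparison principle for a Toda system proves that its radial kernels decrease when the angular degree grows by two. This gives a second invariant cone, which determines the sign of the shape derivative. The same argument shows that the compliance under a uniform load increases strictly with $\varepsilon$.
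\end{abstract}
\noindent\textbf{Keywords.} Clamped plate; polyharmonic operator; eccentric spherical shells; obstacle placement; positive compact operators; Toda system.\\
\textbf{2020 Mathematics Subject Classification.} Primary 35P15; Secondary 35J40, 47B65, 74K20.

\section{Introduction}\label{sec:intro}
The first Dirichlet eigenvalue of the biharmonic operator is the squared fundamental frequency of a clamped plate. Its dependence on the domain is much less understood than that of the membrane eigenvalue, mainly because operators of higher order have no general maximum principle \cite{GGS}. We study here the basic obstacle placement problem for this eigenvalue and its polyharmonic analogues: a spherical hole moves inside a ball, and both radii stay fixed.

For $d\ge2$, $0<\delta<1$ and $0\le\varepsilon<1-\delta$, put
\begin{equation}\label{eq:domain}
 \Om=B_1(\varepsilon e_d)\setminus\overline{B_\delta(0)}\subset\RR^d .
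\end{equation}
Every region between two nested, nontouching spheres has this form up to a similarity. For an integer $m\ge1$, consider
\begin{equation}\label{eq:problem}
 \begin{cases}
 (-\Delta)^mu=\lambda u&\text{in }\Om,\\
 u=\partial_\nn u=\dots=\partial_\nn^{m-1}u=0&\text{on }\partial\Om,
 \end{cases}
\end{equation}
where $\nn$ is the unit normal pointing \emph{into} $\Om$. We write $\lambda_1(\varepsilon)$ for the smallest eigenvalue.

The membrane case $m=1$ is classical. Hersch \cite{Hersch} showed that the concentric position maximizes $\lambda_1$ in the plane. Monotonicity in $\varepsilon$ was raised by Ramm and Shivakumar \cite{RS} and proved in all dimensions by Harrell, Kr\"oger and Kurata \cite{HKK} and by Kesavan \cite{Kesavan}. There are counterparts for the $p$-Laplacian \cite{ABS} and for the fractional Laplacian of order less than two \cite{DFW}. The monotonicity proofs compare a positive eigenfunction with its mirror image by a maximum principle.

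This method breaks down for $m\ge2$. The biharmonic Green function of an annulus is not positive \cite{EP}. Moreover, Coffman, Duffin and Shaffer \cite{CDS} found that the first eigenvalue of a concentric annular plate with a small hole is double, and that its eigenfunctions have a nodal diameter. To our knowledge, even the maximality of the concentric position has not been proved for any $m\ge2$.

A sign-changing eigenfunction also occurs for the first positive Steklov eigenvalue. There, concentric maximality is due to Ftouhi \cite{Ftouhi}, and Diao and Zhang \cite{DZ} recently proved strict monotonicity. They expand in spherical harmonics adapted to the two spheres and observe that the problem becomes a \emph{positive} operator equation for the coefficients. Perron--Frobenius theory and an entrywise comparison of angular sectors then apply. We carry this idea over to \eqref{eq:problem} and obtain the following result.

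\begin{theorem}\label{thm:main}
Let $d\ge2$, $m\ge1$ and $0<\delta<1$. If $0\le\varepsilon_1<\varepsilon_2<1-\delta$, then
\begin{equation}\label{eq:main}
 \lambda_1(\varepsilon_2)<\lambda_1(\varepsilon_1).
\end{equation}
Moreover, for $0<\varepsilon<1-\delta$ the eigenvalue $\lambda_1(\varepsilon)$ is simple, its eigenfunction is invariant under the orthogonal maps fixing $e_d$, and $\lambda_1'(\varepsilon)<0$.
\end{theorem}

In particular, the concentric shell is the unique maximizer, and the double eigenvalue of \cite{CDS} splits under every displacement of the hole. Proposition~\ref{prop:load} gives the corresponding result for a uniform load.

The proof starts from the M\"obius covariance of $(-\Delta)^m$, which transfers \eqref{eq:problem} to a cylinder. There the Green operator is positive on spherical harmonic coefficients, and simplicity follows as in \cite{DZ}. Positivity in Fourier variables has also replaced the maximum principle for translation invariant equations \cite{Albert,LS}. Monotonicity requires a further step, because the length of the cylinder depends on $\varepsilon$ and the entrywise comparison of two displacements used in \cite{DZ} is not available. We prove that the coefficients of the eigenfunction decrease along each parity class of degrees. An infinitesimal rotation about the center of the hole then turns the shape derivative into a sum of terms of one sign.

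Section~\ref{sec:prelim} recalls the shape derivative and the facts on positive operators that we need. The expansions are set up in Section~\ref{sec:expansions}, and the radial kernels are compared in Section~\ref{sec:radial}. Section~\ref{sec:spectral} proves Theorem~\ref{thm:main}, and Section~\ref{sec:load} treats the loaded shell.

\section{Preliminaries}\label{sec:prelim}
All functions are real valued. A smooth function \emph{vanishes to order $j$} on a set if its derivatives of order less than $j$ vanish there. Suppose that $f$ vanishes to order $j\ge1$ on a boundary sphere and that $X$ is a smooth vector field. Writing $f$ as the $j$th power of the distance to the sphere times a smooth function, we see that $Xf$ vanishes to order $j-1$, and that on the sphere
\begin{equation}\label{eq:order}
 \partial_\nn^{j-1}(Xf)=(X\cdot\nn)\,\partial_\nn^jf .
\end{equation}

\subsection{The spectrum and its shape derivative}
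The Dirichlet realization of $(-\Delta)^m$, with form domain $H^m_0(\Om)$, is positive and self-adjoint and has a compact inverse. Its eigenfunctions, and the solutions with data in $C^\infty(\overline\Om)$, belong to $C^\infty(\overline\Om)$ \cite[Ch.~2]{GGS}.

\begin{lemma}\label{lem:hadamard}
The function $\lambda_1$ is continuous on $[0,1-\delta)$. If $\varepsilon>0$ and $\lambda_1(\varepsilon)$ is simple, with $L^2$-normalized eigenfunction $u$, then $\lambda_1$ is differentiable at $\varepsilon$ and
\begin{equation}\label{eq:hadamard}
 \lambda_1'(\varepsilon)=-\frac1\delta\int_{|x|=\delta}(\partial_\nn^mu)^2\,x_d\,d\sigma .
\end{equation}
\end{lemma}
\begin{proof}
Nearby shells are images of each other under diffeomorphisms that are $C^m$-close to the identity, so continuity follows from the Rayleigh quotient. By \cite{BL}, a simple eigenvalue of \eqref{eq:problem} on a smooth domain is differentiable along a smooth deformation with velocity $V$, and its derivative is $\int_{\partial\Om}(\partial_\nn^mu)^2\,V\cdot\nn\,d\sigma$ for the inward normal $\nn$. Up to a translation, increasing $\varepsilon$ fixes the outer sphere and moves the inner one with velocity $-e_d$. On the inner sphere $\nn=x/\delta$.
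\end{proof}

\subsection{Positive compact operators}
\begin{lemma}\label{lem:perron}
Let $K$ be a compact, self-adjoint, positive definite operator on $L^2(M)$, where $M$ is a $\sigma$-finite measure space. Suppose that $Kg>0$ almost everywhere whenever $g\ge0$ and $g\ne0$. Then $\|K\|$ is a simple eigenvalue, with a normalized eigenvector $f_*$ that is positive almost everywhere. For every $g$,
\begin{equation}\label{eq:power}
 \|K\|^{-j}K^jg\longrightarrow\langle g,f_*\rangle f_*\qquad(j\to\infty).
\end{equation}
\end{lemma}
\begin{proof}
The first assertion is \cite[Theorem~XIII.43]{ReedSimon}. The second follows from the spectral theorem.
\end{proof}

\section{Bispherical harmonic expansions}\label{sec:expansions}
In this section $0<\varepsilon<1-\delta$ is fixed and $\alpha=(d-2)/2$. Points of $\Sp^{d-1}$ are written $\omega=(\omega',\omega_d)$.

\subsection{Reduction to a cylinder}
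There is a unique $a>0$ with $\varepsilon=\sqrt{1+a^2}-\sqrt{\delta^2+a^2}$. Define $\xi_{\mathrm o}<\xi_{\mathrm i}$ by $\sinh\xi_{\mathrm o}=a$ and $\sinh\xi_{\mathrm i}=a/\delta$. Let $L=\xi_{\mathrm i}-\xi_{\mathrm o}$, and give $\cZ=(0,L)\times\Sp^{d-1}$ the product metric. With $\xi=\xi_{\mathrm o}+t$, set
\begin{equation}\label{eq:coordinates}
 h(t,\omega)=\frac a{\cosh\xi-\omega_d},\qquad
 \Phi(t,\omega)=h(t,\omega)\,(\omega',\sinh\xi)-\sqrt{\delta^2+a^2}\,e_d .
\end{equation}
These are bispherical coordinates. The image of $\{t\}\times\Sp^{d-1}$ is the sphere of radius $a/\sinh\xi$ centered at $(a\coth\xi-\sqrt{\delta^2+a^2})e_d$. Thus $\Phi$ maps $\cZ$ onto $\Om$, with $t=0$ corresponding to the outer sphere and $t=L$ to the inner one. It is conformal with factor $h$, and $x_1=h\omega_1$.

For $\nu\ge0$, let $S_\nu$ be the multiset of the $2m$ numbers
\begin{equation}\label{eq:roots}
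 \pm\nu+(m-1-2j),\qquad 0\le j\le m-1 .
\end{equation}
For any multiset $S=-S$ of $2m$ real numbers, put
\[
 P_S=(-1)^m\prod_{s\in S}\Bigl(\frac d{dt}-s\Bigr).
\]
Let $P$ be the operator on $\cZ$ that acts as $P_{S_{n+\alpha}}$ on the coefficient of each spherical harmonic of degree $n$.

\begin{lemma}\label{lem:cylinder}
For $u\in C^\infty(\overline\Om)$, let $U=h^{d/2-m}\,u\circ\Phi$. Then
\begin{equation}\label{eq:covariance}
 PU=h^{d/2+m}\bigl((-\Delta)^mu\bigr)\circ\Phi .
\end{equation}
The function $u$ vanishes to order $j$ on a boundary sphere if and only if $U$ does so on the corresponding end of $\cZ$. In that case
\begin{equation}\label{eq:traces}
 (\partial_\nn^ju)\circ\Phi=h^{m-j-d/2}(\pm\partial_t)^jU,
\end{equation}
with the plus sign at $t=0$ and the minus sign at $t=L$.
\end{lemma}
\begin{proof}
Put $r=e^{-\xi}$ and $y=r\omega$. Since $|y-e_d|^2=2r(\cosh\xi-\omega_d)$, the map $\Psi:y\mapsto\Phi(t,\omega)$ is an inversion centered at $e_d$ followed by a similarity. Its conformal factor is $\mu=2a/|y-e_d|^2=h/r$. The polyharmonic Kelvin formula \cite[Ch.~6]{GGS} reads
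\[
 (-\Delta)^m\bigl(\mu^{d/2-m}u\circ\Psi\bigr)=\mu^{d/2+m}\bigl((-\Delta)^mu\bigr)\circ\Psi,
\]
and $\mu^{d/2-m}u\circ\Psi=r^{m-d/2}U$.

For a spherical harmonic $\psi$ of degree $n$ we have $\Delta(r^z\psi)=(z-n)(z+n+d-2)r^{z-2}\psi$. Applying this $m$ times gives
\[
 \Delta^m\bigl(r^{m-d/2+z}\psi\bigr)=\prod_{s\in S_{n+\alpha}}(z-s)\;r^{-m-d/2+z}\psi .
\]
As $r\partial_r=-\partial_t$ and $S_{n+\alpha}$ is symmetric, it follows that $(-\Delta)^m(r^{m-d/2}U)=r^{-m-d/2}PU$. This proves \eqref{eq:covariance}. The remaining statements hold because $h$ is smooth and positive and $\partial_\nn=\pm h^{-1}\partial_t$ on the boundary.
\end{proof}

\subsection{Angular sectors}
Let $Y$ range over an orthonormal basis of spherical harmonics on $\Sp^{d-2}$, and let $k$ be the degree of $Y$. For $d=2$ the basis consists of an even function ($k=0$) and an odd function ($k=1$) on $\{\pm1\}$. The \emph{sector} of $Y$ is the subspace of $L^2(\Sp^{d-1})$ with orthonormal basis
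\begin{equation}\label{eq:basis}
 \psi_n^Y(\omega)=c_{n,k}\,|\omega'|^k\,Y(\omega'/|\omega'|)\,C_{n-k}^{\alpha+k}(\omega_d),\qquad n\ge k .
\end{equation}
Here $c_{n,k}>0$, the $C_j^\beta$ are the Gegenbauer polynomials, and $C_j^0$ is read as the Chebyshev polynomial $T_j$. The function $\psi_n^Y$ is a spherical harmonic of degree $n$, and $L^2(\Sp^{d-1})$ is the orthogonal sum of the sectors. We arrange that the $Y$ include a positive constant and a positive multiple of $\omega_1$. Their sectors are called \emph{axial} and \emph{transverse}. They consist of the functions $g(\omega_d)$ and $\omega_1g(\omega_d)$, respectively.

For a function $f$ in one sector, $f_n$ denotes its coefficients in the basis \eqref{eq:basis}. We write $f\succeq0$ if all $f_n\ge0$, and $f\succ0$ if all $f_n>0$. For functions on $\cZ$ these inequalities are required for almost every $t$. For axial $f$ we also use the moments
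\[
 \widehat f_n=\int_{\Sp^{d-1}}f(\omega)\,\varphi_n(\omega_d)\,d\omega,\qquad \varphi_n=C_n^\alpha/C_n^\alpha(1).
\]
Each $\widehat f_n$ is a fixed positive multiple of $f_n$.

\begin{lemma}\label{lem:angular}
\textup{(i)} For $\beta>0$ and fixed $t$, multiplication by $h(t,\cdot)^\beta$ preserves each sector. Its matrix $M^{(k)}$ in a sector of degree $k$ satisfies
\[
 0<M^{(k)}_{nl}\le M^{(0)}_{nl}\qquad(n,l\ge k).
\]
\textup{(ii)} There are constants $\kappa_n>0$ such that, for every axial $f$, the transverse function $\omega_1f$ has coefficients
\begin{equation}\label{eq:difference}
 (\omega_1f)_n=\kappa_n\bigl(\widehat f_{n-1}-\widehat f_{n+1}\bigr),\qquad n\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
By the Gegenbauer recurrence \cite[\S18.9]{DLMF}, multiplication by $\omega_d$ is a symmetric tridiagonal matrix with zero diagonal. Its entry in position $(n,n+1)$ is the positive square root of
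\[
 \frac{(n+1)(n+2\alpha)-k(k+2\alpha-1)}{4(n+\alpha)(n+\alpha+1)},\qquad n\ge k,
\]
where the value for $n=\alpha=0$ is $1/2$. This expression is largest for $k=0$. Moreover, $h^\beta$ is a uniformly convergent power series in $\omega_d$ with positive coefficients. Together these facts give (i).

For (ii), note that the transverse basis function of degree $n$ is a positive multiple of $\omega_1\varphi_n'(\omega_d)$. By symmetry, the factor $\omega_1^2$ may be replaced by $(1-\omega_d^2)/(d-1)$ when it is integrated against an axial function. Now use the identity
\[
 (1-x^2)\varphi_n'(x)=\frac{n(n+2\alpha)}{2(n+\alpha)}\bigl(\varphi_{n-1}(x)-\varphi_{n+1}(x)\bigr).\qedhere
\]
\end{proof}

\section{Positivity and comparison of the radial kernels}\label{sec:radial}
Here we study $P_S$ on an interval $[0,L]$ of variable length. We use repeatedly the following consequence of Rolle's theorem:
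\begin{equation}\label{eq:zeros}
 \text{a nonzero solution of $P_Sf=0$ has at most $2m-1$ real zeros, counted with multiplicity.}
\end{equation}
It implies that $P_Sf=g$ has a unique solution with prescribed values $f^{(j)}(0)$ and $f^{(j)}(L)$, $0\le j<m$. This solution depends continuously on $S$ and differentiably on $L$. We call $f$ \emph{clamped} if all these values are zero.

\subsection{Positive kernels}
Let $H(t;L)$ be the solution of $P_SH=0$ with
\begin{equation}\label{eq:Hdef}
 H^{(j)}(0;L)=\delta_{j,m-1},\qquad H^{(j)}(L;L)=0,\qquad 0\le j<m,
\end{equation}
where $\delta_{j,m-1}$ is the Kronecker symbol. Put $\gamma(L)=(-1)^mH^{(m)}(L;L)$. The positivity of the Green function below is classical \cite{Coppel}. We derive it from the variational formula of Hadamard \cite{Hadamard}, since we need the resulting representation.

\begin{lemma}\label{lem:kernels}
We have $\gamma(L)>0$ and, for $0<t<L$,
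\begin{equation}\label{eq:Hflow}
 H(t;L)>0,\qquad \partial_LH(t;L)=\gamma(L)\,H(L-t;L).
\end{equation}
If $g$ is continuous and $f$ is the clamped solution of $P_Sf=g$, then
\begin{equation}\label{eq:flux}
 f^{(m)}(0)=\int_0^LH(s;L)g(s)\,ds,\qquad
 (-1)^mf^{(m)}(L)=\int_0^LH(L-s;L)g(s)\,ds .
\end{equation}
Furthermore, $f(t)=\int_0^LG(t,s;L)g(s)\,ds$, where
\begin{equation}\label{eq:green}
 G(t,s;L)=\int_{\max(t,s)}^LH(r-t;r)\,H(r-s;r)\,dr>0\qquad(0<t,s<L).
\end{equation}
\end{lemma}
\begin{proof}
The conditions \eqref{eq:Hdef} prescribe $2m-1$ zeros, so by \eqref{eq:zeros} there are no others. Since $H$ is positive just to the right of $0$, it is positive on $(0,L)$, and $\gamma(L)>0$.

The operator $P_S$ is a polynomial in $d^2/dt^2$ with leading term $(-1)^md^{2m}/dt^{2m}$. Integrate $HP_Sf$ by parts. The only nonzero boundary term is $H^{(m-1)}(0)f^{(m)}(0)$. This gives the first formula in \eqref{eq:flux}, and the reflection $t\mapsto L-t$ gives the second.

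Let $f_L$ denote either $H(\cdot\,;L)$ or the clamped solution on $[0,L]$ for a fixed $g$. Then $\partial_Lf_L$ solves the homogeneous equation and vanishes to order $m$ at $0$. Differentiating $f_L^{(j)}(L)=0$ shows that it vanishes to order $m-1$ at $L$, with $(m-1)$st derivative $-f_L^{(m)}(L)$ there. By uniqueness,
\[
 \partial_Lf_L(t)=(-1)^mf_L^{(m)}(L)\,H(L-t;L).
\]
For $f_L=H(\cdot\,;L)$ this is the identity in \eqref{eq:Hflow}. For the clamped solution, insert \eqref{eq:flux} and integrate in the length from $t$ to $L$, using $f_t(t)=0$. This gives \eqref{eq:green}.
\end{proof}

\subsection{A comparison principle}
Order the elements of $S$ as $s_1\ge\dots\ge s_{2m}$, and call $s_p-s_{p+1}$ its $p$th \emph{gap}. The next proposition says that widening all gaps lowers the kernels. Its proof uses the classical solution of the Toda lattice by Hankel determinants; compare \cite{Moser}.

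\begin{proposition}\label{prop:comparison}
Let $S$ and $\widetilde S$ be symmetric multisets of $2m$ real numbers with
\[
 \widetilde s_p-\widetilde s_{p+1}\ge s_p-s_{p+1}\qquad(1\le p<2m).
\]
Then the corresponding kernels satisfy $\widetilde\gamma\le\gamma$, $\widetilde H\le H$ and $\widetilde G\le G$ for every length.
\end{proposition}
\begin{proof}
Put $N=2m$. Adding $\eta(N+1-2p)$ to both $s_p$ and $\widetilde s_p$ preserves the hypotheses. By continuity as $\eta\downarrow0$, we may therefore assume that each multiset has distinct elements.

\emph{Step 1: Hankel determinants.}
Let $\chi$ solve $P_S\chi=0$ with $\chi^{(j)}(0)=\delta_{j,N-1}$ for $0\le j<N$. Set $\tau_0=1$ and
\[
 \tau_p(L)=(-1)^{p(p-1)/2}\det\bigl[\chi^{(i+j)}(L)\bigr]_{0\le i,j<p},\qquad 1\le p\le N .
\]
A nontrivial linear combination of $\chi,\dots,\chi^{(p-1)}$ is a nonzero solution that vanishes to order $N-p$ at $0$. By \eqref{eq:zeros} it cannot vanish to order $p$ at $L>0$. Hence $\tau_p(L)\ne0$ for $L>0$. This argument also applies to multisets with repeated elements, in particular to $S=0$.

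For distinct elements, $\chi(t)=\sum_ie^{s_it}/\prod_{j\ne i}(s_i-s_j)$, and the Cauchy--Binet formula gives
\begin{equation}\label{eq:tau}
 \tau_p(L)=\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=p}}
 \frac{\exp\bigl(L\sum_{i\in I}s_i\bigr)}{\prod_{i\in I,\,j\notin I}(s_i-s_j)} .
\end{equation}
As $L\to\infty$, the term $I=\{1,\dots,p\}$ dominates, and its coefficient is positive. Thus $\tau_p>0$ on $(0,\infty)$ and
\begin{equation}\label{eq:tau-infinity}
 \log\tau_p(L)=(s_1+\dots+s_p)L+O(1)\qquad(L\to\infty).
\end{equation}
Since $S=-S$, replacing a subset of $S$ by the negative of its complement in \eqref{eq:tau} shows that $\tau_{N-p}=\tau_p$. In particular, $\tau_N=1$.

Define $q_p=\tau_{p+1}\tau_{p-1}/\tau_p^2>0$ for $1\le p<N$, and $q_0=q_N=0$. The Desnanot--Jacobi identity reads $\tau_p\tau_p''-(\tau_p')^2=-\tau_{p+1}\tau_{p-1}$. Hence $(\log\tau_p)''=-q_p$ for $0\le p\le N$, and
\begin{equation}\label{eq:toda}
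 (\log q_p)''=2q_p-q_{p-1}-q_{p+1},\qquad 1\le p<N .
\end{equation}

By the conditions at $0$ in \eqref{eq:Hdef}, $H(\cdot\,;L)$ equals $\chi^{(m)}$ plus a linear combination of $\chi,\dots,\chi^{(m-1)}$. The conditions at $L$ and Cramer's rule then give $\gamma=\tau_{m+1}/\tau_m$. As $\tau_{m+1}=\tau_{m-1}$, we conclude that
\begin{equation}\label{eq:gamma-q}
 \gamma^2=q_m .
\end{equation}

\emph{Step 2: comparison of $\gamma$.}
Put $y_p=\log(\widetilde q_p/q_p)$ and $z_p=\widetilde q_p-q_p$. These two functions have the same sign, and $z_0=z_N=0$. By \eqref{eq:toda} and Kato's inequality, the positive parts satisfy
\[
 (y_p^+)''\ge\mathbf 1_{\{y_p>0\}}(2z_p-z_{p-1}-z_{p+1})\ge2z_p^+-z_{p-1}^+-z_{p+1}^+
\]
in the sense of distributions. Summing over $p$, we find that $\Theta=\sum_{p=1}^{N-1}y_p^+$ satisfies $\Theta''\ge z_1^++z_{N-1}^+\ge0$. So $\Theta$ is convex on $(0,\infty)$.

Indicate the multiset by a superscript. Rescaling gives $\tau_p^S(L)=L^{p(N-p)}\tau_p^{LS}(1)$, and $\tau_p^{LS}(1)\to\tau_p^0(1)\ne0$ as $L\to0$. The limit does not depend on $S$, so $\Theta(0+)=0$. By \eqref{eq:tau-infinity},
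\[
 \lim_{L\to\infty}\frac{y_p(L)}L=(s_p-s_{p+1})-(\widetilde s_p-\widetilde s_{p+1})\le0,
\]
so $\Theta(L)/L\to0$. For a convex function with $\Theta(0+)=0$, the quotient $\Theta(L)/L$ is nondecreasing. Since it is also nonnegative, $\Theta\equiv0$. Now \eqref{eq:gamma-q} gives $\widetilde\gamma\le\gamma$.

\emph{Step 3: comparison of $H$ and $G$.}
We have $H^S(Lx;L)=L^{m-1}H^{LS}(x;1)$. As $L\to0$, the function $H^{LS}(\cdot\,;1)$ converges in $C^{2m}[0,1]$ to $x^{m-1}(1-x)^m/(m-1)!$. All these functions vanish to the same orders at the endpoints. Therefore $\widetilde H(\cdot\,;L)/H(\cdot\,;L)\to1$ uniformly on $(0,L)$ as $L\to0$.

Fix $\mu>1$ and put $Z=\mu H-\widetilde H$, with $Z(t;L)=0$ for $t\ge L$. For all small $L_0>0$ we have $Z(\cdot\,;L_0)\ge0$. By \eqref{eq:Hflow}, for $L>L_0$ and $0<t<L$,
\[
 Z(t;L)=Z(t;L_0)+\int_{\max(t,L_0)}^L\Bigl[\gamma(r)Z(r-t;r)+\bigl(\gamma(r)-\widetilde\gamma(r)\bigr)\widetilde H(r-t;r)\Bigr]dr .
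\]
Let $\zeta(L)$ be the supremum of the negative part of $Z(\cdot\,;L)$. By Step~2, $\zeta(L)\le\int_{L_0}^L\gamma\zeta\,dr$, and Gronwall's inequality gives $\zeta=0$. Letting $L_0\to0$ and then $\mu\downarrow1$, we obtain $\widetilde H\le H$. Finally, \eqref{eq:green} gives $\widetilde G\le G$.
\end{proof}

We return to the length $L$ of $\cZ$, and write $H_n(t)$, $G_n(t,s)$ and $\gamma_n$ for the kernels of $S_{n+\alpha}$.

\begin{corollary}\label{cor:two-steps}
For every $n\ge0$ we have $H_{n+2}\le H_n$ and $G_{n+2}\le G_n$.
\end{corollary}
\begin{proof}
Let $\nu=n+\alpha$, so that $2\nu$ is a nonnegative integer. The multiset $S_\nu$ consists of two arithmetic progressions of step $2$, centered at $\pm\nu$. By symmetry it suffices to list the gaps with $p\le m$:
\[
 s_p-s_{p+1}=
 \begin{cases}
 2,&p\le\nu,\ p<m,\\
 2(\nu-m+1),&p\le\nu,\ p=m,\\
 1,&p>\nu,\ \nu\notin\mathbb Z,\\
 1+(-1)^{p-\nu},&p>\nu,\ \nu\in\mathbb Z .
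 \end{cases}
\]
Replace $\nu$ by $\nu+2$. The gaps with $p\le\nu$ do not decrease, and those with $p>\nu+2$ are unchanged. The remaining gaps were at most $2$ and become at least $2$. So Proposition~\ref{prop:comparison} applies.
\end{proof}

\section{Spectral comparison}\label{sec:spectral}
Throughout this section $0<\varepsilon<1-\delta$, except at the end of the proof of Theorem~\ref{thm:main}.

\subsection{The coefficient operator and its angular sectors}
Let $\cG$ be the inverse of $P$ with clamped conditions at both ends of $\cZ$. By Lemmas~\ref{lem:cylinder} and~\ref{lem:kernels}, it is bounded on $L^2(\cZ)$ and acts in each sector by
\begin{equation}\label{eq:Gcoeff}
 (\cG F)_n(t)=\int_0^LG_n(t,s)F_n(s)\,ds .
\end{equation}
This follows by projection for smooth $F$, and by density in general. The map $u\mapsto h^{d/2}u\circ\Phi=h^mU$ is unitary from $L^2(\Om)$ onto $L^2(\cZ)$. By \eqref{eq:covariance}, it carries the inverse of the Dirichlet operator $(-\Delta)^m$ to
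\begin{equation}\label{eq:K}
 K=h^m\,\cG\,h^m .
\end{equation}
Hence $K$ is compact, self-adjoint and positive definite, and $\|K\|=1/\lambda_1(\varepsilon)$. It preserves each sector. We denote its restriction to a sector of degree $k$ by $K^{(k)}$.

\begin{proposition}\label{prop:simple}
Each $K^{(k)}$ preserves the order $\succeq$, and
\begin{equation}\label{eq:sector-gap}
 \|K^{(k)}\|<\|K^{(0)}\|=1/\lambda_1(\varepsilon)\qquad(k\ge1).
\end{equation}
The eigenvalue $\|K\|$ is simple and has an axial normalized eigenvector $f_*\succ0$.
\end{proposition}
\begin{proof}
Identify a sector with $L^2((0,L)\times\{n\ge k\})$. Let $f\succeq0$ and $f\ne0$. By Lemma~\ref{lem:angular}(i), the coefficients of $h^mf$ are nonnegative, and all of them are positive on a set of $t$ of positive measure. By \eqref{eq:green} and \eqref{eq:Gcoeff}, $Kf\succ0$. Lemma~\ref{lem:perron} now shows that $\|K^{(0)}\|$ is a simple eigenvalue of $K^{(0)}$, with an eigenvector $f_*\succ0$.

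Let $k\ge1$, and let $f$ be a normalized eigenvector of $K^{(k)}$ for the eigenvalue $\|K^{(k)}\|$. Let $f^\sharp$ be the axial function with coefficients $|f_n|$ for $n\ge k$ and $0$ for $n<k$. The kernels $G_n$ are the same in all sectors, so Lemma~\ref{lem:angular}(i) gives
\[
 \|K^{(k)}\|=\langle Kf,f\rangle\le\langle Kf^\sharp,f^\sharp\rangle<\|K^{(0)}\| .
\]
The last inequality is strict because $f_0^\sharp=0$, so that $f^\sharp$ is not a multiple of $f_*$. Since every eigenspace of $K$ is the sum of its parts in the sectors, the proposition follows.
\end{proof}

\subsection{A second invariant cone}
Positivity of $f_*$ alone does not give the sign of \eqref{eq:hadamard}. We use the smaller closed convex cone
\begin{equation}\label{eq:cone}
 \cC=\{f\in L^2(\cZ)\text{ axial}:\ f\succeq0,\ \omega_1f\succeq0\}.
\end{equation}
By \eqref{eq:difference}, an axial $f$ lies in $\cC$ exactly when $\widehat f_{n-1}\ge\widehat f_{n+1}\ge0$ almost everywhere, for all $n\ge1$. For example, $1\in\cC$.

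\begin{lemma}\label{lem:cone}
The cone $\cC$ is preserved by $\cG$ and by multiplication by $h^\beta$, $\beta>0$. Moreover, $f_*\in\cC$.
\end{lemma}
\begin{proof}
Multiplication by $h^\beta$ commutes with multiplication by $\omega_1$ and preserves $\succeq$ in both sectors, so it preserves $\cC$. If $f\in\cC$, Corollary~\ref{cor:two-steps} gives
\[
 G_{n-1}(t,s)\widehat f_{n-1}(s)\ge G_{n+1}(t,s)\widehat f_{n+1}(s)\ge0 .
\]
Hence $\cG f\in\cC$. It follows that $K^j1\in\cC$ for all $j$. Since $\langle1,f_*\rangle>0$ and $\cC$ is closed, \eqref{eq:power} gives $f_*\in\cC$.
\end{proof}

For a smooth axial function $U$ that is clamped at both ends of $\cZ$, define the boundary traces
\[
 \Bo=\partial_t^mU(0,\cdot),\qquad \Bi=(-\partial_t)^mU(L,\cdot).
\]

\begin{lemma}\label{lem:traces}
If $F=PU$ belongs to $\cC$ and $\omega_1F\succ0$, then $\omega_1\Bo\succ0$ and $\omega_1\Bi\succ0$.
\end{lemma}
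\begin{proof}
By \eqref{eq:flux}, $\widehat{\Bo}_n=\int_0^LH_n\widehat F_n\,ds$. Corollary~\ref{cor:two-steps} and \eqref{eq:difference} give
\[
 \widehat{\Bo}_{n-1}-\widehat{\Bo}_{n+1}\ge\int_0^LH_{n+1}\bigl(\widehat F_{n-1}-\widehat F_{n+1}\bigr)\,ds>0 .
\]
For $\Bi$, replace $H_n(s)$ by $H_n(L-s)$.
\end{proof}

\subsection{The sign of the shape derivative}
Let $X=x_1\partial_d-x_d\partial_1$ be the infinitesimal rotation about the center of the hole. It commutes with $\Delta$. The next lemma uses $X$ to express the integral in \eqref{eq:hadamard} through transverse coefficients.

\begin{lemma}\label{lem:rotation}
Let $u\in C^\infty(\overline\Om)$ vanish to order $m$ on $\partial\Om$ and be invariant under the orthogonal maps fixing $e_d$. Put
\[
 U=h^{d/2-m}u\circ\Phi,\qquad W=h^{d/2-m}(Xu)\circ\Phi,\qquad E=PW .
\]
Then $W$ and $E$ are transverse, and
\begin{equation}\label{eq:W}
 W=W^0+\cG E,\qquad W^0_n(t)=\varepsilon\,(\omega_1\Bo)_n\,H_n(t).
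\end{equation}
Moreover,
\begin{equation}\label{eq:key}
 \int_{|x|=\delta}(\partial_\nn^mu)^2x_d\,d\sigma
 =2\sum_{n\ge1}(\omega_1\Bi)_n\Bigl[\varepsilon\gamma_n(\omega_1\Bo)_n+\int_0^LH_n(L-s)E_n(s)\,ds\Bigr].
\end{equation}
\end{lemma}
\begin{proof}
The function $Xu$ is $x_1$ times an invariant function. Hence $W$ is transverse, and so is $E$. Write $b=\partial_\nn^mu$. By \eqref{eq:traces}, $b\circ\Phi=h^{-d/2}\Bo$ at $t=0$ and $b\circ\Phi=h^{-d/2}\Bi$ at $t=L$.

On the outer sphere $\nn=\varepsilon e_d-x$, so $X\cdot\nn=\varepsilon x_1$. By \eqref{eq:order}, $Xu$ vanishes to order $m-1$ there, and $\partial_\nn^{m-1}Xu=\varepsilon x_1b$. Using \eqref{eq:traces} with $j=m-1$ and $x_1=h\omega_1$, we get
\[
 \partial_t^{m-1}W(0,\cdot)=\varepsilon\,\omega_1\Bo .
\]
The field $X$ is tangent to the inner sphere and commutes with the radial derivative. So $Xu$ vanishes to order $m$ on that sphere, and $\partial_\nn^mXu=Xb$. These boundary conditions and \eqref{eq:Hdef} prove \eqref{eq:W}.

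The integral of $X(b^2x_1)$ over the inner sphere is zero, and $Xx_1=-x_d$. Therefore
\[
 \int_{|x|=\delta}b^2x_d\,d\sigma=2\int_{|x|=\delta}x_1\,b\,Xb\,d\sigma
 =2\int_{\Sp^{d-1}}\omega_1\Bi\,(-\partial_t)^mW(L,\cdot)\,d\omega .
\]
In the last step we used $(Xb)\circ\Phi=h^{-d/2}(-\partial_t)^mW$ and $d\sigma=h^{d-1}d\omega$; the powers of $h$ cancel. By \eqref{eq:W} and \eqref{eq:flux}, the $n$th coefficient of $(-\partial_t)^mW(L,\cdot)$ is the bracket in \eqref{eq:key}. Parseval's identity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\varepsilon<1-\delta$ and $\lambda=\lambda_1(\varepsilon)$. Proposition~\ref{prop:simple} shows that $\lambda$ is simple and that its eigenfunction has the stated symmetry. Choose the normalized eigenfunction $u$ so that $h^mU=f_*$.

By \eqref{eq:covariance}, $F=PU=\lambda h^mf_*$, and $F\in\cC$ by Lemma~\ref{lem:cone}. For almost every $t$, the function $\omega_1f_*(t,\cdot)$ is nonzero and has nonnegative coefficients. Lemma~\ref{lem:angular}(i) therefore gives $\omega_1F\succ0$. By Lemma~\ref{lem:traces},
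\begin{equation}\label{eq:positive-traces}
 \omega_1\Bo\succ0,\qquad \omega_1\Bi\succ0 .
\end{equation}
In particular, $W^0\succeq0$ in \eqref{eq:W}.

Since $Xu$ satisfies the same differential equation as $u$, we have $E=\lambda h^{2m}W$. Multiplying \eqref{eq:W} by $h^m$ gives
\[
 \bigl(\mathrm{Id}-\lambda K^{(1)}\bigr)(h^mW)=h^mW^0\succeq0 .
\]
By \eqref{eq:sector-gap}, $\|\lambda K^{(1)}\|<1$. The Neumann series for the inverse therefore converges, and each of its terms preserves $\succeq$. Hence $h^mW\succeq0$, and so $E\succeq0$.

Combining \eqref{eq:hadamard}, \eqref{eq:key} and \eqref{eq:positive-traces}, we arrive at
\[
 \lambda_1'(\varepsilon)\le-\frac{2\varepsilon}\delta\sum_{n\ge1}\gamma_n\,(\omega_1\Bo)_n\,(\omega_1\Bi)_n<0 .
\]
This holds on all of $(0,1-\delta)$. As $\lambda_1$ is continuous at $0$ by Lemma~\ref{lem:hadamard}, inequality \eqref{eq:main} follows, including the case $\varepsilon_1=0$.
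\end{proof}

\section{The uniformly loaded shell}\label{sec:load}
Let $u$ solve $(-\Delta)^mu=1$ in $\Om$ with the boundary conditions of \eqref{eq:problem}. Its \emph{compliance} is $\mathcal T(\varepsilon)=\int_{\Om}u\,dx$. For $m=1$ this is the torsional rigidity, whose monotonicity is known \cite{Kesavan}.

\begin{proposition}\label{prop:load}
For all $d\ge2$ and $m\ge1$, the function $\mathcal T$ is strictly increasing on $[0,1-\delta)$. For $\varepsilon>0$, with $\Bo$ and $\Bi$ the traces of $U=h^{d/2-m}u\circ\Phi$,
\begin{equation}\label{eq:load}
 \mathcal T'(\varepsilon)=\frac{2\varepsilon}\delta\sum_{n\ge1}\gamma_n\,(\omega_1\Bo)_n\,(\omega_1\Bi)_n>0 .
\end{equation}
\end{proposition}
\begin{proof}
Move the hole with a smooth velocity field $V$ that equals $-e_d$ near the inner sphere and $0$ near the outer one. By elliptic regularity, the solution pulled back to a fixed shell depends smoothly on $\varepsilon$, also at $\varepsilon=0$. Its shape derivative $\dot u$ is polyharmonic, and $\dot u+V\cdot\nabla u$ vanishes to order $m$ on the boundary. By \eqref{eq:order}, $\dot u$ vanishes to order $m-1$ and $\partial_\nn^{m-1}\dot u=-(V\cdot\nn)\partial_\nn^mu$. Green's formula gives
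\[
 \mathcal T'(\varepsilon)=\int_{\Om}\dot u\,(-\Delta)^mu\,dx
 =\int_{\partial\Om}\partial_\nn^{m-1}\dot u\;\partial_\nn^mu\,d\sigma
 =\frac1\delta\int_{|x|=\delta}(\partial_\nn^mu)^2x_d\,d\sigma .
\]
By uniqueness, $u$ has the symmetry required in Lemma~\ref{lem:rotation}. Since $Xu$ is polyharmonic, $E=0$ there, and \eqref{eq:key} gives the equality in \eqref{eq:load}. Finally, $F=PU=h^{d/2+m}$ lies in $\cC$ by Lemma~\ref{lem:cone}, and $\omega_1F\succ0$ by Lemma~\ref{lem:angular}(i). By Lemma~\ref{lem:traces}, every term of the sum is positive.
\end{proof}

\section{Concluding remarks}\label{sec:conclusions}
Two properties of the coefficient operator take the place of the maximum principle. Its positivity gives simplicity and separates the axial sector from the transverse one. The inequality $G_{n+2}\le G_n$ gives the sign of the shape derivative. The step two cannot be reduced to one: for $d=m=2$, the inequalities $G_{n+1}\le G_n$ at all lengths would give every concentric annular plate a radial first eigenfunction, contrary to \cite{CDS}.

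The argument does not cover the buckling problem $\Delta^2u=-\Lambda\Delta u$, whose right-hand side does not become a multiplication operator on the cylinder. We leave open the dependence on $\varepsilon$ of the buckling load and of the higher eigenvalues of \eqref{eq:problem}.

\end{document}
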